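\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\NV}{NV}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\TT}{\mathbb{I}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\AF}{\mathcal{AF}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Conf}{\mathfrak{E}}
\newcommand{\scalprod}[2]{\langle{#1},{#2}\rangle}
\newcommand{\twodots}{\,..\,}

\newtheorem{Le}{Lemma}[section]
\newtheorem{St}[Le]{Proposition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Th}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the endpoint trace inequality\\ for Sobolev martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
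\maketitle

\begin{abstract}
We give a short self-contained proof of Stolyarov's endpoint trace theorem for Sobolev martingales. It consists of a telescoping sum, two quadratic identities, and one compactness argument. We also show that the theorem fails if its non-locality assumption is omitted.
\end{abstract}

\section{Introduction}
By a theorem of Maz'ya and of Meyers and Ziemer (see~\cite{Mazya} and~\cite{MZ}),
\begin{equation}
\|f\|_{L_1(\nu)}\lesssim \|\nabla f\|_{L_1(\R^d)},\qquad f\in C_0^\infty(\R^d),
\end{equation}
whenever the measure~$\nu$ obeys the growth condition~$\nu(B_r(x))\leq r^{d-1}$. Estimates of this kind become delicate when the gradient is replaced with another vectorial operator; see~\cite{GRvS} and~\cite{RSS}. Ayoush, Stolyarov, and Wojciechowski~\cite{ASW}, building on the work of Janson~\cite{Janson}, proposed a martingale model for such problems and proved the~$L_1$ trace inequality in it when the order of integration exceeds a critical value. Stolyarov~\cite{St} reached the critical value for geometric non-local spaces and canceling operators. Our aim is to simplify the proof of his theorem, with the assumptions left exactly as they are.

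The only earlier proof we know is the one in~\cite{St}. It introduces a Bellman function of five variables and bounds it by a supersolution with four summands. The supersolution is verified in three rounds, each of which separates convex, flat, and extremal configurations. The central step (Lemma~$6.1$ there; we use the numbering of the arXiv versions of~\cite{ASW} and~\cite{St}) needs a Taylor expansion and a case analysis in a plane.

Several ideas below come from these papers. The square root weight corresponds to the summand~$|x|\sqrt{st}$ in Stolyarov's supersolution, and he also exploited non-locality through the equivalence of norms on a finite dimensional space. Summing the defects in the triangle inequality and passing by compactness to rank-one increments are devices of~\cite{ASW}. The telescoping sum is an elementary instance of Burkholder's method~\cite{Burkholder}. What we change is the treatment of the measure. In~\cite{St}, the proportions in which~$\nu$ splits are eliminated from the square root term by the Cauchy--Schwarz inequality, and the loss is later repaired by another summand. We keep these proportions as a variable. The gain produced by the square root term is then given by two exact formulas,~\eqref{First} and~\eqref{Second}, and they show at once that it is large enough.

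Sections~\ref{S2} and~\ref{S3} contain the definitions and the statement of the result, Theorem~\ref{Main}. Its entire proof is in Section~\ref{S4} and quotes nothing from the literature. Section~\ref{S5} is not needed for that proof: there we recover the supersolution of~\cite{St}, show that one of its summands may be deleted, and give an example concerning non-locality.

\section{Sobolev martingales and the trace problem}\label{S2}
Fix integers~$m\geq 2$ and~$\ell\geq 1$. Let~$\T$ be the set of infinite sequences of digits from~$[1\twodots m]=\{1,\ldots,m\}$, and let~$\E$ be the expectation with respect to the uniform product measure on~$\T$. The first~$n$ digits generate an algebra~$\F_n$, whose set of atoms is denoted by~$\AF_n$. An atom~$\omega\in\AF_n$ has probability~$m^{-n}$ and splits into its kids~$\omega_1,\ldots,\omega_m\in\AF_{n+1}$. The symbol~$|\cdot|$ stands for the Euclidean norm.

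Put~$V=\{v\in\R^m\mid \sum_j v_j=0\}$ and fix a linear subspace~$W\subset V\otimes\R^\ell$. Its elements are strings~$w=(w_1,\ldots,w_m)$ of vectors in~$\R^\ell$ with zero sum. We write~$v\otimes a=(v_1a,\ldots,v_ma)$ for~$v\in\R^m$ and~$a\in\R^\ell$. The space~$\W$ of Sobolev martingales consists of the~$\R^\ell$-valued martingales~$F=\{F_n\}_{n\geq0}$ adapted to~$\{\F_n\}_n$ for which~$\|F\|_{L_1}=\sup_n\E|F_n|$ is finite and
\begin{equation}
d_\omega F:=\big(F_{n+1}(\omega_j)-F_n(\omega)\big)_{j=1}^m\in W,\qquad n\geq 0,\ \omega\in\AF_n.
\end{equation}

A number~$\alpha\in(0,1)$ and a linear operator~$\varphi\colon W\to V$ define the fractional integral
\begin{equation}
\TT_\alpha[F]=\sum_{n\geq0}g_n,\qquad\text{where}\quad g_n=m^{-\alpha n}(\varphi[d_\omega F])_j\ \text{ on }\omega_j,\quad \omega\in\AF_n.
\end{equation}
The trace inequality in question reads
\begin{equation}\label{Trace}
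\|\TT_\alpha[F]\|_{L_1(\nu)}\lesssim[\nu]_\alpha\|F\|_{L_1},\qquad [\nu]_\alpha=\sup_{n\geq0,\ \omega\in\AF_n}m^{(1-\alpha)n}\nu(\omega).
\end{equation}
Here~$F\in\W$, and~$\nu$ is a non-negative measure on~$\T$ satisfying the Frostman condition~$[\nu]_\alpha<\infty$. The constant hidden in~$\lesssim$ must be independent of~$F$ and~$\nu$.

\section{Assumptions on~$W$ and~$\varphi$}\label{S3}
All the notions in the two definitions below are taken from~\cite{St}. Let~$\M^W$ be the set of~$v\in V$ such that~$v_j\geq-1$ for all~$j$ and~$v\otimes a\in W$ for some~$a\ne0$. Put
\begin{equation}
\kappa(\theta)=\sup_{v\in\M^W}\log\Big(\frac1m\sum_{j=1}^m(1+v_j)^{1/\theta}\Big)^{\theta},\qquad\theta\in[0,1],
\end{equation}
where for~$\theta=0$ the argument of the logarithm is~$\max_j(1+v_j)$.
\begin{Def}
The space~$W$ is \emph{geometric} if~$\kappa$ is affine. Its \emph{order} is~$\alpha=-\kappa'(1)/\log m$.
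\end{Def}
Let~$W$ be geometric of order~$\alpha\in(0,1)$ and set~$k=m^{1-\alpha}$, so that~$1<k<m$. Since~$\kappa(1)=0$, we have~$\kappa(0)=\alpha\log m$. Thus,
\begin{equation}\label{Max}
1+v_j\leq m^\alpha,\qquad v\in\M^W,\ j\in[1\twodots m].
\end{equation}
We regard the indicator~$\chi_H$ of a set~$H\subset[1\twodots m]$ as a vector in~$\R^m$.
\begin{Def}\label{Conditions}
An element~$v\otimes a\in W$ is an \emph{extremal vector} with support~$H$ if~$a\neq0$, $\#H=k$, and~$v=m^\alpha\chi_H-1$. The operator~$\varphi$ is \emph{canceling} if, for each extremal vector, $(\varphi[v\otimes a])_j=0$ for all~$j\in H$. The space~$W$ is \emph{non-local} if, for each extremal vector, the conditions~$w\in W$, $b\in\R^\ell$, and~$b+w_j=0$ for all~$j\notin H$ force~$w$ to be a multiple of~$v\otimes a$.
\end{Def}
Here is the main result of~\cite{St} (Theorem~$5.1$ there). Our proof gives it with the norm inside the sum, so no approximation by simple martingales is required.
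\begin{Th}\label{Main}
If~$W$ is a geometric non-local space of order~$\alpha\in(0,1)$ and~$\varphi$ is canceling, then
\begin{equation}
\sum_{n\geq0}\|g_n\|_{L_1(\nu)}\lesssim[\nu]_\alpha\|F\|_{L_1},\qquad F\in\W.
\end{equation}
In particular, the series defining~$\TT_\alpha[F]$ converges in~$L_1(\nu)$ and~\eqref{Trace} holds.
\end{Th}

It is convenient to express the assumptions through the values of a martingale instead of its increments. For a string~$\X=(x_1,\ldots,x_m)$ of vectors in~$\R^\ell$, write~$x=\frac1m\sum_jx_j$ and~$\vec x=(x_j-x)_{j=1}^m$. We call~$\X$ a \emph{configuration} if~$\vec x\in W$. Configurations form a linear space~$\Conf$. A configuration is \emph{extremal} if it equals~$\chi_H\otimes a$ with~$a\ne0$ and~$\#H=k$. In that case,~$x=m^{-\alpha}a$ and~$m^\alpha\vec x=v\otimes a$ is an extremal vector with support~$H$. Put~$L_j\X=(\varphi[\vec x])_j$. The three assumptions give the following three properties.
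\begin{itemize}
\item[(G)] If~$\X\in\Conf$ and~$\sum_j|x_j|=|\sum_jx_j|=k$, then~$x_j=|x_j|a$ for a common unit vector~$a$, and~$|x_j|\leq1$ for all~$j$.
\item[(N)] If~$\chi_H\otimes a$ is extremal, then its multiples are the only configurations vanishing outside~$H$.
\item[(C)] If~$\chi_H\otimes a$ is extremal, then~$L_j(\chi_H\otimes a)=0$ for all~$j\in H$.
\end{itemize}
Indeed, in~(G) equality in the triangle inequality gives~$x_j=(1+v_j)x$ with~$v\in\M^W$; we then use~\eqref{Max} and~$|x|=m^{-\alpha}$. In~(N), non-locality with~$w=\vec x$ and~$b=x$ gives~$\vec x=\lambda v\otimes a$. Any coordinate outside~$H$ shows that~$x=\lambda a$, so~$\X=\lambda m^\alpha\chi_H\otimes a$. Property~(C) restates the cancellation condition.

\section{Proof of Theorem~\ref{Main}}\label{S4}
For~$\X\in\Conf$ and~$u\in\R^m$, set
\begin{equation}
T=\sum_{j=1}^mu_j^2|L_j\X|,\qquad A=\sum_{j=1}^m(1-u_j)|x_j|,\qquad \Delta=\sum_{j=1}^m|x_j|-m|x|\geq0.
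\end{equation}
\begin{Le}\label{OneStep}
Assume~\textup{(G)} and~\textup{(N)}, and let~$L_1,\ldots,L_m$ be any linear maps from~$\Conf$ to a Euclidean space that satisfy~\textup{(C)}. Then there exists~$K\geq1$ such that
\begin{equation}\label{Key}
T\leq K(A+K\Delta)\qquad\text{whenever }\X\in\Conf\text{ and }|u|^2=k.
\end{equation}
\end{Le}
\begin{proof}
Let~$p=(|x_1|,\ldots,|x_m|)$. By homogeneity in~$\X$, we may work on the compact set of pairs~$(\X,u)$ with~$\sum_jp_j=|u|^2=k$. On this set,~$A=k-\scalprod{p}{u}$.

Suppose that for every~$K=1,2,\ldots$ some pair violates~\eqref{Key}. Since~$T$ and~$A$ are bounded, a subsequence of these pairs converges to a pair at which~$\Delta=0$ and~$A\leq0$. At this limit pair,~$0\leq p_j\leq1$ by~(G), so the identity
\begin{equation}\label{First}
2A=|p-u|^2+\sum_{j=1}^mp_j(1-p_j)
\end{equation}
forces~$u=p=\chi_H$ for some set~$H$ with~$\#H=k$. Write~$h=\chi_H$. By~(G), the limit configuration is~$h\otimes a$, which is extremal. We will show that
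\begin{equation}\label{Local}
T\lesssim A\qquad\text{for all pairs with~$u$ sufficiently close to~$h$.}
\end{equation}
This gives~\eqref{Key} for the distant terms of our subsequence, which is a contradiction.

Put~$\tau=\sum_{j\notin H}|x_j|$. By~(N), this is a norm on the finite dimensional space~$\Conf/\R(h\otimes a)$. Hence, every linear map on~$\Conf$ that vanishes at~$h\otimes a$ is bounded by a multiple of~$\tau$. In particular, using~(C), we get
\begin{equation}\label{Linear}
|L_j\X|\lesssim\tau\quad\text{and}\quad|x_i-x_j|\lesssim\tau,\qquad i,j\in H.
\end{equation}
We apply the first bound to the summands of~$T$ with~$j\in H$, and the bound~$|L_j\X|\lesssim1$ to the others:
\begin{equation}\label{Upper}
T\lesssim\tau+\sum_{j\notin H}u_j^2\leq\tau+|u-h|^2.
\end{equation}
By the second bound in~\eqref{Linear}, the numbers~$p_j$, $j\in H$, lie within~$O(\tau)$ of their mean~$1-\tau/k$. The other~$p_j$ do not exceed~$\tau$. Thus,~$|p-h|\lesssim\tau$. Finally,~$\scalprod{p}{h}=k-\tau$ and~$\scalprod{u}{h}=k-\frac12|u-h|^2$, whence
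\begin{equation}\label{Second}
A=\tau+\tfrac12|u-h|^2-\scalprod{p-h}{u-h}.
\end{equation}
The last term is~$O(\tau|u-h|)$, so~$A\geq\frac12(\tau+|u-h|^2)$ for~$u$ close to~$h$. Together with~\eqref{Upper}, this proves~\eqref{Local}.
\end{proof}

\paragraph{Summation over the atoms.}
We may assume~$[\nu]_\alpha=1$. Consider the weights
\begin{equation}
U_n(\omega)=\sqrt{k^n\nu(\omega)}\in[0,1],\qquad\omega\in\AF_n,
\end{equation}
and the numbers~$S_n=\E\big[(K+1-U_n)|F_n|\big]$, where~$K$ is given by Lemma~\ref{OneStep}.

Fix~$\omega\in\AF_n$. By additivity of~$\nu$, we have~$\sum_jU_{n+1}(\omega_j)^2=kU_n(\omega)^2$. Therefore,~$U_{n+1}(\omega_j)=u_jU_n(\omega)$ for some~$u$ with~$|u|^2=k$ (if~$\nu(\omega)=0$, any such~$u$ will do). The values~$x_j=F_{n+1}(\omega_j)$ form a configuration with~$x=F_n(\omega)$. We abbreviate~$U_n(\omega)$ to~$U$. Since~$\nu(\omega_j)=k^{-n-1}U^2u_j^2$ and~$m^\alpha k=m$,
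\begin{equation}
\int_\omega|g_n|\,d\nu=k^{-1}m^{-n}U^2T\leq m^{-n}UT.
\end{equation}
Now we use~\eqref{Key}, the formula~$A=m|x|-\sum_ju_j|x_j|+\Delta$, and the inequality~$U\Delta\leq\Delta$:
\begin{equation}
\begin{split}
\int_\omega|g_n|\,d\nu&\leq Km^{-n}\Big(mU|x|-\sum_{j=1}^mUu_j|x_j|+(K+1)\Delta\Big)\\
&=mK\,\E\Big[\Big((K+1-U_{n+1})|F_{n+1}|-(K+1-U_n)|F_n|\Big)\chi_\omega\Big].
\end{split}
\end{equation}
Summation over~$\omega\in\AF_n$ gives~$\|g_n\|_{L_1(\nu)}\leq mK(S_{n+1}-S_n)$. Since~$0\leq S_n\leq(K+1)\|F\|_{L_1}$, we conclude that
\begin{equation}
\sum_{n\geq0}\|g_n\|_{L_1(\nu)}\leq mK(K+1)\|F\|_{L_1}.
\end{equation}
Theorem~\ref{Main} is proved.\qed

\section{Two complements}\label{S5}
\paragraph{The supersolution.}
In~\cite{St}, inequality~\eqref{Trace} is deduced from a statement about supersolutions (Theorem~$5.2$ there). That statement also follows from Lemma~\ref{OneStep}. Let~$G(x,y,z,t,s)$ be defined for~$x\in\R^\ell$, $y\in\R$, $z\geq|x|$, and~$0\leq t\leq s$. Given~$\X\in\Conf$, $y\in\R$, $z_j\geq|x_j|$, and~$0\leq t_j\leq s_j$, put~$z=\frac1m\sum_jz_j$, $t=\sum_jt_j$, $s=\max(t,k\max_js_j)$, and
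\begin{equation}
\NV[G]=G(x,y,z,t,s)-m^{-\alpha}\sum_{j=1}^mG\big(x_j,m^\alpha y+(\varphi[\vec x])_j,z_j,t_j,s_j\big).
\end{equation}
The function~$G$ is a \emph{supersolution} if~$\NV[G]\geq0$ for all such data and~$G(x,y,|x|,t,s)\geq|y|t$.
\begin{St}
Under the assumptions of Theorem~\textup{\ref{Main}}, there exists~$K$ such that
\begin{equation}
\Phi=|y|t+C_1|x|t+C_2|x|\sqrt{st}+C_3(z-|x|)s
\end{equation}
is a supersolution whenever~$C_1\geq0$, $C_2\geq K(1+C_1)$, and~$C_3\geq(K+1)C_2$. In particular, the summand~$C_1|x|t$ may be omitted.
\end{St}
\begin{proof}
The boundary inequality is clear. Choose~$u_j\geq0$ with~$|u|^2=k$ and~$kt_j=tu_j^2$. The maps~$L_j'\X=x_j-m^\alpha x$ also satisfy~(C); let~$T'=\sum_ju_j^2|L'_j\X|$. By Lemma~\ref{OneStep}, for large~$K$ we have~$0\leq T,T'\leq KR$, where~$R=A+K\Delta$. The triangle inequality and the bound~$ks_j\leq s$ give
\begin{align*}
m\NV\big[|y|t\big]&\geq-tT,& m\NV\big[|x|\sqrt{st}\,\big]&\geq\sqrt{st}\,(A-\Delta),\\
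m\NV\big[|x|t\big]&\geq-tT',& m\NV\big[(z-|x|)s\big]&\geq s\Delta.
\end{align*}
Since~$t\leq\sqrt{st}\leq s$, it follows that
\[
m\NV[\Phi]\geq\big(C_2\sqrt{st}-K(1+C_1)t\big)R+\big(C_3s-(K+1)C_2\sqrt{st}\,\big)\Delta\geq0.\qedhere
\]
\end{proof}

\paragraph{The role of non-locality.}
Stolyarov~\cite{St} questions whether non-locality is necessary. We do not claim that it is necessary for each individual pair~$W,\varphi$. However, it cannot be deleted from the theorem.
\begin{St}
There exist a geometric space of order~$\alpha=1/2$ and a canceling operator for which~\eqref{Trace} fails.
\end{St}
\begin{proof}
Let~$m=9$, $H=\{1,2,3\}$, and~$v=3\chi_H-1$. Identify~$\R^4$ with the quaternions and put~$q_1=\mathbf{i}$, $q_2=\mathbf{j}$, $q_3=-\mathbf{i}-\mathbf{j}$, and~$q_j=0$ for~$j>3$. Let~$W$ consist of the strings
\begin{equation}
w=(v_ja+q_jb)_{j=1}^9,\quad a,b\in\R^4,\qquad\text{and let}\quad\varphi[w]=(\operatorname{Re}b)\,v.
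\end{equation}
If~$b\ne0$, then~$w_1-w_2=(\mathbf{i}-\mathbf{j})b$ and~$w_1-w_3=(2\mathbf{i}+\mathbf{j})b$ are linearly independent over~$\R$. Thus,~$\varphi$ is well defined and all rank-one elements of~$W$ have~$b=0$. Consequently,~$\M^W=\{\lambda v\mid-\frac12\leq\lambda\leq1\}$. For these~$\lambda$, the numbers~$1+\lambda v_j$ lie in~$[0,3]$ and have mean one. Hence,~$\frac19\sum_j(1+\lambda v_j)^{1/\theta}\leq3^{1/\theta-1}$, with equality at~$\lambda=1$. So~$\kappa(\theta)=(1-\theta)\log3$, and~$W$ is geometric of order~$1/2$. The operator~$\varphi$ vanishes on rank-one elements and is therefore canceling.

Fix~$N\geq 1$ and let~$\eps=N^{-1/2}$. Define a martingale stopped at time~$N$ by~$F_0=1$ and
\begin{equation}
F_{n+1}(\omega_j)=3\chi_H(j)(1+\eps q_j)F_n(\omega),\qquad\omega\in\AF_n,\ n<N.
\end{equation}
Its increments lie in~$W$, with~$a=F_n(\omega)$ and~$b=3\eps F_n(\omega)$, and~$\|F\|_{L_1}\leq(1+2\eps^2)^{N/2}\leq e$. Let~$\nu$ be the probability measure under which the digits are independent and uniformly distributed in~$H$; then~$[\nu]_{1/2}=1$. Since~$q_1+q_2+q_3=0$, we have~$\int3^{-n}F_n\,d\nu=1$ for~$n\leq N$. Since~$v_j=2$ on~$H$, this gives~$\int g_n\,d\nu=6\eps$ for~$n<N$. Thus,~$\|\TT_{1/2}[F]\|_{L_1(\nu)}\geq6\sqrt N$, which is unbounded.
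\end{proof}

\end{document}
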